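\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\hs}{\mathfrak h}
\newcommand{\simp}{\partial_{\triangle}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\dive}{\mathbf{div}(\gamma,\gamma')}

\begin{document}
\title[The diameter of the simplicial boundary]{The diameter of the simplicial boundary of a CAT(0) cube complex}
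\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a strongly locally finite CAT(0) cube complex. We show that distances in the simplicial boundary $\simp\X$ are the limits of distances in the crossing graph $\Delta\X$, and also in the contact graph $\Gamma\X$, as larger and larger finite sets of hyperplanes are deleted. For essential $\X$ this gives an exact formula for $\diam\simp\X$. The formula replaces Hagen's inequality $\diam\simp\X\leq2(\diam\Delta\X-1)$, which we show to be false: an essential complex quasi-isometric to the hyperbolic plane can have crossing graph of diameter $2$. We then determine all triples $(\diam\Gamma\X,\diam\Delta\X,\diam\simp\X)$ that occur for essential one-ended $\X$. Finally, rays representing distinct $0$-simplices at distance $n$ have divergence $2nr+O(1)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
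Much of the geometry of a CAT(0) cube complex $\X$ can be read from the pattern formed by its hyperplanes~\cite{Sag95,Che00,Rol98}. Two graphs record this pattern. Both have the hyperplanes as vertices. In the \emph{crossing graph} $\Delta\X$ two hyperplanes are adjacent when they intersect, and in the \emph{contact graph} $\Gamma\X$ they are adjacent when their carriers intersect. The contact graph is a quasi-tree~\cite{Hag14}, and in finite dimensions its Gromov boundary is the regular part of the Roller boundary~\cite{FLM21}. The directions in which $\X$ fails to be hyperbolic are recorded by Hagen's \emph{simplicial boundary} $\simp\X$~\cite{Hag13}. This complex has been applied to thickness and relative hyperbolicity~\cite{BH12}, and it is homotopy equivalent to the Tits boundary when $\dim\X<\infty$~\cite{FFH23}.

The main result of~\cite{Hag13} compares the sizes of these three objects. For $\X$ strongly locally finite, essential and one-ended, \cite[Theorem~A, Theorem~4.3]{Hag13} asserts that
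\begin{equation}\label{eq:hagen}
\diam\Gamma\X\leq\diam\Delta\X\leq\diam\simp\X\leq2(\diam\Delta\X-1),\tag{$*$}
\end{equation}
where the diameter of $\simp\X$ is that of its $1$-skeleton. In particular, $\Delta\X$ would be bounded exactly when $\simp\X$ is. The corrigendum~\cite{Hag18} retains this statement under the further hypothesis $\dim\X<\infty$, and we know of no later refinement. The question addressed here is: \emph{what is the exact relationship between the three diameters?}

The first two inequalities in~\eqref{eq:hagen} are correct. The third is not, and it cannot be repaired by changing the constants. However, once the two graphs are measured in a way that ignores finite sets of hyperplanes, all three quantities become equal.

\vspace{2mm}
\textbf{Distances in $\simp\X$.} For a graph $G$, let
\[\diam_\infty G=\sup_{\F}\diam(G-\F),\]
where $\F$ ranges over the finite sets of vertices and disconnected graphs have infinite diameter. (When $|\F|$ is bounded in advance, this is known in graph theory as a fault diameter.)

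\begin{thmA}[Theorem~\ref{thm:distance}, Theorem~\ref{thm:diameter}]
Let $\X$ be a strongly locally finite CAT(0) cube complex. If the sets $\U,\V$ of hyperplanes represent $0$-simplices $u,v$ of $\simp\X$, then the distance from $u$ to $v$ in the $1$-skeleton of $\simp\X$ equals
\[\sup_\F d_{\Delta\X-\F}(\U,\V)=\sup_\F d_{\Gamma\X-\F}(\U,\V).\]
If $\X$ is essential, then
\[\diam_\infty\Gamma\X=\diam_\infty\Delta\X=\diam\simp\X.\]
\end{thmA}

There is no hypothesis on ends, dimension or degree. Taking $\F=\emptyset$ recovers the first two inequalities of~\eqref{eq:hagen}. Local finiteness cannot be dropped (Remark~\ref{rem:locfin}).

\vspace{2mm}
\textbf{Bounded crossing graphs.} Deleting hyperplanes is necessary, because three extra hyperplanes can make $\Delta\X$ bounded without changing $\simp\X$.

\begin{thmB}[Theorem~\ref{thm:expansion}, Example~\ref{exmp:hyperbolic}]
Let $\Y$ be an essential, strongly locally finite CAT(0) cube complex with six pairwise-disjoint halfspaces. Then $\Y$ is quasi-isometric to an essential, strongly locally finite CAT(0) cube complex $\X$ with $\simp\X\cong\simp\Y$ and $\diam\Delta\X=2$. In particular, there is an essential, one-ended $\X$ of finite degree with $\diam\Delta\X=2$ and $\simp\X$ infinite and discrete.
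\end{thmB}

The last inequality of~\eqref{eq:hagen} fails even for a square complex homeomorphic to the plane (Example~\ref{exmp:plane}). Remark~\ref{rem:gap} locates the gap in its proof. Our examples do not bear on the reformulations of rank-rigidity in~\cite[Section~5]{Hag13}, which rest on~\cite{CS11}.

\vspace{2mm}
\textbf{The possible diameters.} It remains to ask what else is true of the original three diameters. There are exactly two further constraints.

\begin{thmC}[Theorem~\ref{thm:triples}]
A triple $(a,b,c)$ of elements of $\mathbb N\cup\{\infty\}$ equals $(\diam\Gamma\X,\diam\Delta\X,\diam\simp\X)$ for some strongly locally finite, essential, one-ended CAT(0) cube complex $\X$ if and only if
\[2\leq a\leq b\leq c,\qquad a=2\Rightarrow b=2,\qquad a=3\Rightarrow b<\infty.\]
\end{thmC}

\vspace{2mm}
\textbf{Combinatorial divergence.} Hagen also estimated the divergence of two rays in terms of $\simp\X$, and showed that $\simp\X$ is bounded if and only if $\X$ has weakly uniformly linear divergence~\cite[Section~6.2]{Hag13}. These results too are restricted to finite dimensions in~\cite{Hag18}. The method of Theorem~A removes that restriction, makes the upper bound uniform, and finds the exact slope for rays representing $0$-simplices.

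\begin{thmD}[Theorem~\ref{thm:divergence}]
Let $\gamma,\gamma'$ be combinatorial geodesic rays with a common initial $0$-cube in a strongly locally finite CAT(0) cube complex, and let $n$ be the distance between the simplices that they represent. If $n=\infty$, then $\dive(r)/r\to\infty$. Otherwise,
\[2nr-O(1)\leq\dive(r)\leq2(n+2)r,\]
and $\dive(r)=2nr+O(1)$ when $\gamma,\gamma'$ represent distinct $0$-simplices.
\end{thmD}

\section{Preliminaries}\label{sec:prelim}
Background on CAT(0) cube complexes can be found in~\cite{Sag95,Che00,Rol98,Hag13}. \emph{Almost all} means all but finitely many.

\subsection{Hyperplanes}
Throughout, $\X$ is a countable CAT(0) cube complex with more than one $0$-cube, and $\W$ is its set of hyperplanes. The distance $d(x,y)$ between $0$-cubes is the number of hyperplanes separating them. The \emph{halfspaces} of $H\in\W$ are the two components of $\X-H$, and $N(H)$ is its carrier. Distinct hyperplanes \emph{cross} if they intersect. They \emph{contact} if their carriers intersect, or equivalently if no third hyperplane separates them. We use two standard facts: convex subcomplexes have the Helly property, and gluing two CAT(0) cube complexes along a convex subcomplex yields a CAT(0) cube complex.

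The complex $\X$ is \emph{strongly locally finite} if it is locally finite and has no infinite family of pairwise-crossing hyperplanes. It is \emph{essential} if each halfspace contains points arbitrarily far from its hyperplane. This holds if and only if each halfspace properly contains another halfspace. The \emph{degree} of $\X$ is the supremum of the degrees of its $0$-cubes.

\subsection{Configurations}
Fix a base $0$-cube $o$. Let $H^+$ be the halfspace of $H$ that does not contain $o$, and let $H^-$ be the other one. Write $H<K$ if $K^+\subsetneq H^+$; equivalently, $K\subset H^+$. The set $\dn H=\{K:K\leq H\}$ is finite. Call $H,K$ \emph{compatible} if $H^+\cap K^+\neq\emptyset$. Distinct hyperplanes are compatible exactly when they cross or are comparable.

\begin{defn}[Configuration]
A \emph{configuration} is a set $\mathcal S$ of pairwise-compatible hyperplanes such that $\dn H\subseteq\mathcal S$ for all $H\in\mathcal S$. Two configurations are \emph{compatible} if their union is a configuration.
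\end{defn}

For a $0$-cube $x$, let $\W(x)=\{H:x\in H^+\}$. The map $x\mapsto\W(x)$ is a bijection from $\X^0$ to the set of finite configurations, and $d(x,y)=|\W(x)\triangle\W(y)|$. This is Sageev's description of $0$-cubes, in the form used in~\cite{BC93}. If $\X$ is locally finite, there are thus finitely many configurations of each finite size. A finite configuration can be enlarged inside any strictly larger configuration by adding a minimal element of the difference. Hence a configuration with at least $r$ elements contains one with exactly $r$ elements.

\begin{lem}\label{lem:carrier}
If $x$ is a $0$-cube of $N(H)\cup H^+$, then $\W(x)\cup\{H\}$ is a configuration containing $\dn H$.
\end{lem}

\begin{proof}
This set is $\W(x')$, where $x'$ is $x$ if $x\in H^+$, and is the neighbor of $x$ across $H$ otherwise.
\end{proof}

\subsection{The simplicial boundary}\label{sec:boundary}
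In this subsection we assume only that every family of pairwise-crossing hyperplanes is finite.

\begin{defn}[UBS, simplicial boundary]
A \emph{unidirectional boundary set (UBS)} is an infinite set $\V\subseteq\W$ with three properties:
\begin{enumerate}
\item it is \emph{inseparable}: it contains every hyperplane separating two of its elements;
\item it is \emph{unidirectional}: each of its elements has a halfspace containing only finitely many elements of $\V$;
\item it has no \emph{facing triple}, i.e.\ no three disjoint hyperplanes none of which separates the other two.
\end{enumerate}
A UBS is \emph{minimal} if every UBS contained in it is cofinite in it. The $0$-simplices of $\simp\X$ are the classes of minimal UBSs modulo finite differences. Write $u\preceq\V$ if the UBS $\V$ contains almost all of a representative of $u$. Finitely many $0$-simplices $u_i$ span a simplex if there is a UBS $\V$ with $u_i\preceq\V$ for all $i$.
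\end{defn}

See~\cite{Hag13,FFH23}, and~\cite[Remark~4]{Hag18} for the infinite-dimensional case. We write $d_\partial$ for the path metric on the $1$-skeleton of $\simp\X$, with value $\infty$ between distinct components.

A \emph{chain} is an infinite sequence $C=(C_0<C_1<\cdots)$ of hyperplanes. Let $\dn C=\bigcup_i\dn C_i$, which is a configuration, and let $\overline C=\{K\in\dn C:K\geq C_0\}$. The next lemma is essentially contained in~\cite{Hag13,Hag18,FFH23}. We include a proof to make clear that it does not need finite dimension.

\begin{lem}\label{lem:ubs}
The following hold.
\begin{enumerate}
\item Every infinite configuration is a UBS, and so is $\overline C$ for every chain $C$.
\item Every infinite subset of a UBS $\V$ contains a chain $C$, and $\overline C\subseteq\V$.
\item Every UBS contains a minimal UBS.
\item If $C$ is a chain in a representative of the $0$-simplex $u$, then $\dn u:=\dn C$ depends only on $u$. Moreover, $u\preceq\dn u$, and $\dn u\neq\dn v$ when $u\neq v$. If $\mathcal S$ is a configuration and $u\preceq\mathcal S$, then $\dn u\subseteq\mathcal S$.
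\item The $0$-simplices $u_0,\ldots,u_n$ span a simplex if and only if the configurations $\dn u_i$ are pairwise compatible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In either kind of set, disjoint elements are comparable. So there is no facing triple, and the elements lying in $H^-$, for $H$ in the set, belong to the finite set $\dn H$. The hyperplanes separating $H<H'$ are those $K$ with $H<K<H'$, which gives inseparability.

(2) Three pairwise-incompatible hyperplanes form a facing triple. By Ramsey's theorem, the subset therefore contains infinitely many pairwise-comparable hyperplanes. These form a chain because each $\dn H$ is finite. Inseparability gives $\overline C\subseteq\V$.

(3) By (2), we may assume that the elements of the UBS $\V$ are pairwise compatible. Suppose first that each of them crosses only finitely many others. If $C$ is a chain in $\V$, then almost all elements of $\V$ are above $C_0$, and each is below some $C_i$. Thus $\overline C$ is cofinite in $\V$, and $\V$ is minimal by (2). Otherwise, some $K_1\in\V$ crosses infinitely many elements of $\V$. These form a UBS, since a hyperplane separating two of them also crosses $K_1$. Repeat the argument in this UBS. The process stops, because the hyperplanes $K_1,K_2,\ldots$ that it produces pairwise cross.

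(4) Let $\U\supseteq C$ be the representative. For each tail $C'$ of $C$, the set $\overline{C'}$ is cofinite in $\U$. Hence $\dn C$ is the set of hyperplanes that are below almost all elements of $\U$, and this depends only on $u$. Since $\overline C\subseteq\dn u$, we have $u\preceq\dn u$. If $\dn u=\dn v$, then any chain in a representative of $v$ has a tail $D$ in $\overline C$. Then $\overline D$ represents both $u$ and $v$. For the last assertion, note that $\mathcal S$ contains a tail of $C$.

(5) If the $\dn u_i$ are compatible, their union is the required UBS. Conversely, let $u,v\preceq\V$, and take chains $C,D\subseteq\V$ in representatives of $u,v$. If $\dn u$ and $\dn v$ are incompatible, then so are some $C_i$ and $D_j$. Then $C_i^+$ contains a tail of $C$ and $C_i^-$ contains a tail of $D$, so $\V$ is not unidirectional.
\end{proof}

\begin{rem}\label{rem:finite}
By Lemma~\ref{lem:ubs}, the $0$-simplices are the classes of those sets $\overline C$ in which $\overline D$ is cofinite for every chain $D\subseteq\overline C$. They span a simplex when the terms of the corresponding chains are pairwise compatible. Hence $\simp\X$ is unchanged if finitely many hyperplanes are added and the order and compatibility relations among the others are preserved.
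\end{rem}

\section{Distances in the simplicial boundary}\label{sec:distance}
In this section, $\X$ is strongly locally finite.

\subsection{The distance formula}
We use one more graph on $\W$. In $\Theta\X$, distinct hyperplanes are adjacent if they contact or are compatible. Thus $\Delta\X\subseteq\Gamma\X\subseteq\Theta\X$.

Let $G$ be one of these graphs and let $\V,\V'$ be UBSs. For finite $\F\subset\W$, let $d_{G-\F}(\V,\V')$ be the least length of a path in $G-\F$ from an element of $\V$ to an element of $\V'$. Put
\[d^\infty_G(\V,\V')=\sup_\F d_{G-\F}(\V,\V'),\qquad d_\partial(\V,\V')=\min\{d_\partial(u,u'):u\preceq\V,\ u'\preceq\V'\}.\]
If $\V,\V'$ are minimal, then $d_\partial(\V,\V')$ is the distance between their classes.

\begin{thm}\label{thm:distance}
For all UBSs $\V,\V'$,
\[d^\infty_{\Theta\X}(\V,\V')=d^\infty_{\Gamma\X}(\V,\V')=d^\infty_{\Delta\X}(\V,\V')=d_\partial(\V,\V').\]
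\end{thm}

Since $d^\infty_{\Theta\X}\leq d^\infty_{\Gamma\X}\leq d^\infty_{\Delta\X}$, the theorem follows from the next two lemmas.

\begin{lem}\label{lem:down}
$d^\infty_{\Delta\X}(\V,\V')\leq d_\partial(\V,\V')$.
\end{lem}

\begin{proof}
Let $u_0,\ldots,u_n$ be an embedded edge-path in $\simp\X$ with $u_0\preceq\V$ and $u_n\preceq\V'$, and let $\F$ be finite. Choose a chain $C^t$ in a representative of each $u_t$. After discarding initial terms, all of these chains avoid $\F$, and $C^0\subseteq\V$ and $C^n\subseteq\V'$.

By Lemma~\ref{lem:ubs}(4), each edge of the path can be oriented $u_s\to u_t$ so that $\dn u_s\not\subseteq\dn u_t$. Discarding more terms, we may assume that $C^s$ is disjoint from $\dn u_t$ whenever $u_s\to u_t$. In that case each term of $C^s$ is compatible with all terms of $C^t$, by Lemma~\ref{lem:ubs}(5). It is not equal to or below any of them, and it is above only finitely many. So it crosses almost all of them.

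An oriented path has no directed cycle. We can therefore choose hyperplanes $H_t\in C^t$ one at a time, treating $s$ before $t$ whenever $u_s\to u_t$, so that each crosses its previously chosen neighbors. Then $H_0,\ldots,H_n$ is a path in $\Delta\X-\F$ from $\V$ to $\V'$.
\end{proof}

\begin{lem}\label{lem:up}
$d_\partial(\V,\V')\leq d^\infty_{\Theta\X}(\V,\V')$.
\end{lem}

\begin{proof}
Suppose that $d^\infty_{\Theta\X}(\V,\V')=n<\infty$. The sets $\F_k=\{H:|\dn H|\leq k\}$ are finite and exhaust $\W$. For each $k$, choose $H^k_0,\ldots,H^k_n\notin\F_k$ with $H_0^k\in\V$ and $H^k_n\in\V'$, and with consecutive terms equal or adjacent in $\Theta\X$.

\textbf{Taking a limit:} By Lemma~\ref{lem:ubs}(2), we may pass to a subsequence along which $(H_0^k)_k$ and $(H_n^k)_k$ are chains $C$ and $C'$. By a diagonal argument, we may also assume that, for each $t$ and each $K\in\W$, the statement $K\leq H^k_t$ is eventually true or eventually false. Let $\mathcal S_t$ be the set of $K$ for which it is eventually true. Then $\mathcal S_t$ is a configuration, and $\mathcal S_0=\dn C$ and $\mathcal S_n=\dn C'$.

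\textbf{Each $\mathcal S_t$ is infinite:} Fix $r$. For $k\geq r$, the configuration $\dn H^k_t$ contains one of size $r$. There are only finitely many configurations of size $r$, so one of them occurs for infinitely many $k$. It is contained in $\mathcal S_t$.

\textbf{$\mathcal S_t$ and $\mathcal S_{t+1}$ are compatible:} Let $K\in\mathcal S_t$ and $K'\in\mathcal S_{t+1}$. For large $k$ we have $K,K'\in\F_k$, so that $K<H^k_t$ and $K'<H^k_{t+1}$ strictly. By the definition of $\Theta\X$, some $0$-cube $x$ lies in $N(H)\cup H^+$ for both $H=H^k_t$ and $H=H^k_{t+1}$. Lemma~\ref{lem:carrier} gives $K,K'\in\W(x)$, so $K$ and $K'$ are compatible.

\textbf{Conclusion:} By Lemma~\ref{lem:ubs}(3), choose $0$-simplices $u_0\preceq\overline C\subseteq\V$ and $u_n\preceq\overline{C'}\subseteq\V'$, and $u_t\preceq\mathcal S_t$ for $0<t<n$. (If $n=0$, then $C=C'$ and there is a single choice to make.) Then $\dn u_t\subseteq\mathcal S_t$ for all $t$. By Lemma~\ref{lem:ubs}(5), consecutive $u_t$ are equal or adjacent.
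\end{proof}

\subsection{The diameter formula}

\begin{thm}\label{thm:diameter}
If $\X$ is essential, then $\diam_\infty\Gamma\X=\diam_\infty\Delta\X=\diam\simp\X$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:distance} gives $\diam\simp\X\leq\diam_\infty\Gamma\X\leq\diam_\infty\Delta\X$. It remains to show that $\diam(\Delta\X-\F)\leq D$ for each finite $\F$, where we may assume that $D=\diam\simp\X$ is finite. We adapt the argument of~\cite[Lemma~4.9]{Hag13}.

Let $H,H'\notin\F$ be disjoint hyperplanes, with disjoint halfspaces $\hs,\hs'$. By essentiality, $\hs$ contains an infinite strictly decreasing sequence of halfspaces, and almost all of these miss $o$. This yields a chain $C$ such that every element of $\overline C$ lies in $\hs$. Choose $C'$ in $\hs'$ in the same way. By Theorem~\ref{thm:distance}, there is a path $K_0,\ldots,K_n$ in $\Delta\X-\F$ with $K_0\subset\hs$, $K_n\subset\hs'$ and $n\leq D$.

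Let $s\geq1$ be the first index with $K_s\not\subset\hs$, and let $t\leq n-1$ be the last index with $K_t\not\subset\hs'$. Since $K_s$ crosses $K_{s-1}$, it meets $\hs$. Hence $K_s$ crosses $H$, and $s\leq t$. Similarly, $K_t$ crosses $H'$. So $H,K_s,\ldots,K_t,H'$ is a path of length at most $n$ in $\Delta\X-\F$. Disjoint pairs outside $\F$ exist, so this also shows that $D\geq2$, which takes care of crossing pairs.
\end{proof}

\begin{cor}
Let $\X$ be essential, let $G$ be $\Delta\X$ or $\Gamma\X$, and let $D<\infty$. Then $\diam\simp\X\leq D$ if and only if any two distinct non-adjacent vertices of $G$ are joined by infinitely many internally disjoint paths of length at most $D$.
\end{cor}

\begin{proof}
A finite set misses the interior of one of infinitely many such paths. Conversely, if $\diam_\infty G\leq D$, the paths can be found one at a time by deleting the interiors of those already found.
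\end{proof}

\section{Bounded crossing graphs}\label{sec:bounded}
The construction below uses Mulder's convex expansion of a median graph~\cite{Mul78}.

\begin{thm}\label{thm:expansion}
Let $\Y$ be an essential, strongly locally finite CAT(0) cube complex with six pairwise-disjoint halfspaces. Then there is an essential, strongly locally finite CAT(0) cube complex $\X\subseteq\Y\times[0,1]^3$ such that the projection $\X\to\Y$ is a quasi-isometry, $\simp\X\cong\simp\Y$, and $\diam\Gamma\X=\diam\Delta\X=2$.
\end{thm}

\begin{proof}
Call the six halfspaces $A_1,B_1,A_2,B_2,A_3,B_3$.

\textbf{One expansion:} Let $A=A_1$ and $B=B_1$. Let $\Y_A$ and $\Y_B$ be the largest subcomplexes disjoint from $A$ and from $B$ respectively; they are convex. The hyperplanes bounding $A$ and $B$ are distinct and disjoint. Hence $\Y=\Y_A\cup\Y_B$, and $\mathbf C=\Y_A\cap\Y_B$ is nonempty. Put
\[\Y'=(\Y_B\times\{0\})\cup(\mathbf C\times[0,1])\cup(\Y_A\times\{1\}).\]
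The pieces are glued along convex subcomplexes, so $\Y'$ is CAT(0). Its hyperplanes are $E=\mathbf C\times\{\frac12\}$ and the preimages of the hyperplanes of $\Y$, for which we keep the same names. Inclusions and intersections among the old halfspaces are unchanged. The two halfspaces of $E$ properly contain $A$ and $B$ respectively, so $\Y'$ is essential.

An old hyperplane $K$ crosses $E$ if and only if it crosses $\mathbf C$. By the Helly property, a halfspace that misses $\mathbf C$ misses $\Y_A$ or $\Y_B$. Thus $K$ crosses $E$ unless one of its halfspaces is contained in $A$ or $B$.

\textbf{Three expansions:} Repeat the construction with the preimages of $A_2,B_2$, and then with those of $A_3,B_3$. This produces $\X$, with three new hyperplanes $E_1,E_2,E_3$. The projection to $\Y$ is surjective and changes distances between $0$-cubes by at most $3$. Remark~\ref{rem:finite} gives $\simp\X\cong\simp\Y$.

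\textbf{The crossing graph:} The halfspaces of $E_i$ contain $A_i$ and $B_i$, so $E_i$ crosses $E_j$ for $i<j$. Let $K$ be a hyperplane of $\Y$. A halfspace of $K$ lies in at most one of the six given halfspaces. The two halfspaces of $K$ cannot both do so, since no two of the six cover $\Y^0$. So $K$ fails to cross at most one $E_i$.

Every hyperplane of $\X$ therefore crosses at least two of $E_1,E_2,E_3$. Any two hyperplanes cross a common $E_i$, and $\diam\Delta\X\leq2$. Finally, $\diam\Gamma\X\geq2$, because hyperplanes on opposite sides of a third do not contact.
\end{proof}

\begin{exmp}[A hyperbolic counterexample]\label{exmp:hyperbolic}
Let $\Y$ be the square complex dual to the tiling of the hyperbolic plane by regular right-angled pentagons. Its hyperplanes are the lines of the tiling. It is essential and one-ended, and it has arbitrarily many pairwise-disjoint halfspaces. Two distinct lines have at most one common perpendicular, so $\Delta\Y$ has no $4$-cycle. The proof of Lemma~\ref{lem:down} shows that an edge of $\simp\Y$ would produce such a cycle. So $\simp\Y$ is infinite and discrete.

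Theorem~\ref{thm:expansion} now gives an essential, one-ended complex $\X$, of degree at most $8$ and dimension at most $5$, with $\diam\Delta\X=2$ and $\diam\simp\X=\infty$.
\end{exmp}

\begin{rem}\label{rem:gap}
The last paragraph of the proof of~\cite[Lemma~4.8]{Hag13} asserts that two disjoint hyperplanes, together with the hyperplanes crossing both, separate $\Delta\X$. It then concludes from one-endedness that infinitely many hyperplanes cross both. The separation claim is incorrect, since a path in $\Delta\X$ may get past the two hyperplanes at different steps. In Example~\ref{exmp:hyperbolic}, at most four hyperplanes cross any two given lines of the tiling.
\end{rem}

\section{The possible diameters}\label{sec:triples}

\begin{thm}\label{thm:triples}
Let $\X$ be strongly locally finite, essential and one-ended, and let $(a,b,c)=(\diam\Gamma\X,\diam\Delta\X,\diam\simp\X)$. Then
\[2\leq a\leq b\leq c\leq\infty,\qquad a=2\Rightarrow b=2,\qquad a=3\Rightarrow b<\infty.\]
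Conversely, each such triple is realized by some such $\X$ of dimension at most $5$. It is realized with finite degree unless $a<b=\infty$, in which case the degree must be infinite.
\end{thm}

The inequalities follow from Theorem~\ref{thm:diameter}. The other constraints are proved in Section~\ref{sec:small}, and the examples are built in Sections~\ref{sec:attach} and~\ref{sec:realize}.

\subsection{Contact graphs of small diameter}\label{sec:small}

\begin{lem}\label{lem:small}
Let $\X$ be essential, with $\diam\Gamma\X\leq3$, and let $H,H'$ be disjoint hyperplanes. Then there are hyperplanes $V$ crossing $H$ and $V'$ crossing $H'$ that are equal or in contact. If $\diam\Gamma\X=2$, we can take $V=V'$, and hence $\diam\Delta\X=2$.
\end{lem}

\begin{proof}
Let $\hs,\hs'$ be disjoint halfspaces of $H,H'$. By essentiality, choose $K\subset\hs$ not contacting $H$, and $K'\subset\hs'$ not contacting $H'$. A hyperplane that contacts $K$ either crosses $H$ or lies in $\hs$, and likewise for $K'$.

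Since $K$ and $K'$ do not contact, there are hyperplanes $V$ contacting $K$ and $V'$ contacting $K'$ that are equal or in contact. They can be taken equal if $\diam\Gamma\X=2$. If $V=V'$, this hyperplane meets both $\hs$ and $\hs'$, so it crosses $H$ and $H'$. Suppose that $V\neq V'$. If $V\subset\hs$, then $H$ does not separate $V$ from $V'$, while $V'$ meets $\hs'$. So $V'$ crosses $H$, and hence also $H'$, and we use $V'$ twice. The case $V'\subset\hs'$ is symmetric. In the remaining case $V$ crosses $H$ and $V'$ crosses $H'$.
\end{proof}

For a $0$-cube $x$, let $\Lk(x)$ be the subgraph of $\Delta\X$ induced by the hyperplanes whose carriers contain $x$. Links have been used before to compare $\Gamma\X$ with $\Delta\X$; see~\cite[Lemma~4.11]{Hag13}, which contains the finite-degree assertion below, and~\cite[Appendix~A]{Gen17}.

\begin{lem}\label{lem:three}
Let $\X$ be locally finite, essential and one-ended. Suppose that $\diam\Gamma\X\leq3$, or that $\Gamma\X$ is bounded and $\X$ has finite degree. Then $\Delta\X$ is bounded.
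\end{lem}

\begin{proof}
It suffices to bound the diameters of the graphs $\Lk(x)$ uniformly, since any two contacting hyperplanes lie in one of them.

Take $x$ as the base $0$-cube, so that the vertices of $\Lk(x)$ are the minimal hyperplanes. For a nonempty configuration $\mathcal S$, let $\mu(\mathcal S)$ be its set of minimal elements. If $\mathcal S,\mathcal S'$ are compatible, then $\mu(\mathcal S)\cup\mu(\mathcal S')$ is a clique in $\Lk(x)$.

\textbf{Links are connected:} Adjacent $0$-cubes have compatible configurations. So the component of $\Lk(x)$ containing $\mu(\W(y))$ is constant as $y$ varies in a component of $\X^1-\{x\}$. Each $H\in\Lk(x)$ belongs to $\mu(\W(y))$ for every $0$-cube $y$ of the unbounded halfspace $H^+$. Since $\X$ is one-ended, $\Lk(x)$ is connected. It thus has finite diameter, and we are done if the degree is finite.

\textbf{At most one link is large:} Let $\diam\Gamma\X\leq3$, and suppose that $x\neq y$ both have links of diameter at least $11$. With $x$ as base, choose $S\in\mu(\W(y))$, and then $H\in\Lk(x)$ at distance at least $6$ from $S$ in $\Lk(x)$. Choose $H'\in\Lk(y)$ in the same way with the roles of $x$ and $y$ exchanged.

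Return to the base $x$. By Lemma~\ref{lem:carrier}, $\dn H'$ and $\W(y)$ are compatible. If $H$ and $H'$ were equal or crossed, then $\dn H=\{H\}$ would be compatible with $\dn H'$, putting $H$ within distance $2$ of $S$. So $H$ and $H'$ are disjoint. Take $V,V'$ from Lemma~\ref{lem:small}, and a $0$-cube $z\in N(V)\cap N(V')$. If $z\neq x$, then
\[\{H\},\quad\dn V,\quad\W(z),\quad\dn V',\quad\dn H',\quad\W(y)\]
are nonempty configurations, and consecutive ones are compatible. This puts $H$ within distance $5$ of $S$ in $\Lk(x)$, a contradiction. Hence $z=x$. By symmetry $z=y$, which is impossible.
\end{proof}

\subsection{Attaching strips and quarter-flats}\label{sec:attach}
Let $\B$ be a CAT(0) cube complex, possibly a point. Let $L$ be a countable triangle-free simplicial graph without isolated vertices. For each vertex $t$ of $L$, let $J_t\subseteq\B$ be a convex subcomplex, with $J_s\cap J_t\neq\emptyset$ whenever $s,t$ are adjacent. Define $\X(\B,L,J)$ to be the cube complex consisting of the pairs $(p,y)$, with $p\in\B$ and $y=(y_t)_t$ a vector of nonnegative reals, such that:
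\begin{itemize}
\item the support of $y$ is empty, a vertex of $L$, or a pair of adjacent vertices;
\item $p\in J_t$ for each $t$ in the support of $y$.
\end{itemize}
In other words, we attach to $\B$ a copy of $J_t\times[0,\infty)$ for each vertex of $L$, and a copy of $(J_s\cap J_t)\times[0,\infty)^2$ for each edge.

Introduce the coordinates $y_t$ one at a time. Each step attaches $Z\times[0,\infty)$ along the set $Z$ of existing points for which $p\in J_t$ and $y$ is supported on neighbors of $t$. This set is convex, so $\X=\X(\B,L,J)$ is CAT(0). Its dimension is at most $\dim\B+2$. It is locally finite if $\B$ is locally finite and each $0$-cube of $\B$ lies in finitely many $J_t$. It has finite degree if these conditions hold uniformly.

We take the base $0$-cube in $\B$. The hyperplanes of $\X$ are the extensions of those of $\B$, and the hyperplanes $H^t_j=\{y_t=j-\frac12\}$ for $j\geq1$. We call $\{H^t_j\}_{j\geq1}$ the \emph{family} $t$. The \emph{shadow} of $H^t_j$ is $J_t$, and the shadow of a hyperplane of $\B$ is its carrier in $\B$.

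\begin{lem}\label{lem:attach}
The complex $\X=\X(\B,L,J)$ has the following properties.
\begin{enumerate}
\item $H^s_i$ crosses $H^t_j$ if and only if $s,t$ are adjacent. A hyperplane of $\B$ crosses $H^t_j$ if and only if it crosses $J_t$. Crossings among the hyperplanes of $\B$ are unchanged.
\item Contacting hyperplanes have intersecting shadows. The hyperplane $H^t_2$ contacts only $H^t_1$, $H^t_3$, and the hyperplanes that cross it.
\item For each $0$-cube $p$ of $\B$, the hyperplanes of $\B$ whose shadows contain $p$, together with the $H^t_1$ for which $p\in J_t$, form a clique $Q(p)$ in $\Gamma\X$.
\item If $\B$ is finite, then the $1$-skeleton of $\simp\X$ is $L$.
\item If $\X$ is locally finite, $L$ is connected, and each hyperplane of $\B$ crosses some $J_t$, then $\X$ is one-ended.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1)--(3) are read off from the definition. In (2), note that the projection to $\B$ sends each carrier into the corresponding shadow, and that $y_t\geq1$ on $N(H^t_2)$.

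Each family is a minimal UBS, and members of distinct families are never comparable. If $\B$ is finite, every chain therefore has a tail in one family. Now (4) follows from (1) and Lemma~\ref{lem:ubs}.

Under the hypotheses of (5), assertion (1) shows that $\Delta\X-\F$ is connected for all finite $\F$. Given a ball, let $\F$ be the set of hyperplanes whose carriers meet it. The union of the remaining carriers is connected and misses the ball. It meets every unbounded component of the complement of the ball, so there is only one such component.
\end{proof}

\begin{exmp}[A planar counterexample]\label{exmp:plane}
Let $\B=\mathbb R\times[0,1]$. Let the $J_t$ be the $1$-cubes of its two boundary lines, adjacent in $L$ when they share an endpoint. Then $\X$ is a plane tiled by squares, with four or five at each $0$-cube, and it is essential and one-ended. Every hyperplane is within distance $2$ in $\Delta\X$ of the hyperplane $V$ extending $\mathbb R\times\{\frac12\}$. So $\diam\Delta\X\leq4$. On the other hand, $\Delta\X-\{V\}$ is unbounded, so $\diam\simp\X=\infty$ by Theorem~\ref{thm:diameter}.
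\end{exmp}

\begin{rem}\label{rem:locfin}
Let $\B$ be a point and let $L$ be the regular tree of countably infinite valence. Then $\X$ is essential and $2$-dimensional, and $\simp\X=L$ is unbounded. Each hyperplane crosses infinitely many members of the clique $\{H^t_1\}_t$, so $\diam_\infty\Gamma\X\leq3$. Thus Theorem~\ref{thm:diameter} fails without local finiteness.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:triples}}\label{sec:realize}
By Lemmas~\ref{lem:small} and~\ref{lem:three}, it remains only to realize each admissible triple. There are four cases.

\medskip
\textbf{Case 1: $a=b=2$.} For $c=\infty$, use Example~\ref{exmp:hyperbolic}. For $2\leq c<\infty$, let $\B$ be a point. Form $L$ from a path of length $c$ by replacing each vertex by six copies, and joining all copies of adjacent vertices. Then $\diam L=c$. The six copies of one vertex give six disjoint halfspaces $(H^t_1)^+$, so $\Y=\X(\B,L,J)$ is essential. It is one-ended and $\diam\simp\Y=c$, by Lemma~\ref{lem:attach}. Apply Theorem~\ref{thm:expansion}.

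\medskip
\textbf{Case 2: $3\leq a\leq b<\infty$.} Put $m=a-2$ and $h=c-b$, which may be infinite. Let
\[\B=([0,m]\times\{0\})\cup([0,1]\times[0,h])\subset\mathbb R^2.\]
For $1\leq i\leq m$, let $E_i$ be the hyperplane with first coordinate $i-\frac12$. For $1\leq k\leq h$, let $G_k$ be the hyperplane with second coordinate $k-\frac12$. Let $L$ be the path on the integers $t$ with $-h\leq t\leq b$, and set
\[J_t=\begin{cases}([0,1]\times[-t,1-t])\cap\B&\text{if }t\leq0,\\ \{(0,0)\}&\text{if }t=1,\\ [0,\min(2,m)]\times\{0\}&\text{if }t=2,\\ [\min(t-1,m),\min(t,m)]\times\{0\}&\text{if }t\geq3.\end{cases}\]
Consecutive $J_t$ intersect. Call the $G_k$ and the members of the families $t\leq0$ the \emph{left} hyperplanes. Apart from those between consecutive families, the crossings in $\X=\X(\B,L,J)$ are as follows:
\begin{itemize}
\item $E_1$ crosses every left hyperplane and the family $2$;
\item $E_i$ crosses the family $i$, for $2\leq i\leq m$;
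\item $G_k$ crosses the family $1-k$.
\end{itemize}

The complex $\X$ has finite degree, and it is one-ended by Lemma~\ref{lem:attach}(5). To see that it is essential, we find a hyperplane on each side of every hyperplane. The hyperplane $E_i$ separates the family $1$ from the family $b$, and $G_k$ separates the family $-k$ from the family $b$. Also, $H^t_j$ separates $H^t_{j+1}$ from the family $s$ for any $s\neq t$ not adjacent to $t$. Such an $s$ exists because $c\geq3$.

\emph{The boundary.} If $c<\infty$, then $\diam\simp\X=\diam L=c$ by Lemma~\ref{lem:attach}(4). If $c=\infty$, then $\Delta\X-\{E_1,\ldots,E_m\}$ is unbounded, and Theorem~\ref{thm:diameter} applies.

\emph{The crossing graph.} Give the value $0$ to each left hyperplane, the value $i$ to $E_i$, and the value $t$ to the family $t\geq1$. Values change by at most $1$ along edges, so $\diam\Delta\X\geq b$.

For the reverse inequality, let $\mathcal A$ consist of the left hyperplanes, $E_1$, and the family $1$. The elements of $\mathcal A$ are within distance $3$ of each other, and within distance $2$ of every member of the family $2$. Each hyperplane outside $\mathcal A$ is within distance $b-2$ of some member of the family $2$. Two hyperplanes outside $\mathcal A$ are joined by a path of length at most $b$ through the families $2,\ldots,b$. Hence $\diam\Delta\X=b$.

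\emph{The contact graph.} Let $Q$ be the union of the cliques $Q((p,0))$ for $1\leq p\leq m$. Consecutive cliques share some $E_i$, so any two elements of $Q$ are within distance $m$ in $\Gamma\X$. Each $E_i$ lies in $Q$, and each left hyperplane crosses $E_1$. Each family $t\geq1$ crosses $H^s_1\in Q$ for some neighbor $s\geq2$ of $t$. So $\diam\Gamma\X\leq m+2=a$, and $E_1$ is within distance $m+1$ of every hyperplane.

If $m=1$, then $\diam\Gamma\X=3$ by Lemma~\ref{lem:small}, since $b>2$. Let $m\geq2$. Define $\rho(H)$ to be the largest first coordinate of a point in the shadow of $H$, or $1$ if that is larger. The first coordinates of a shadow fill either $[0,2]$ or an interval of length at most $1$. By Lemma~\ref{lem:attach}(2), $\rho$ therefore changes by at most $1$ along edges of $\Gamma\X$.

Put $K=H^b_2$. This hyperplane and its neighbors in $\Gamma\X$ lie in the families $b-1$ and $b$, whose shadow is the point $(m,0)$. So $\rho=m$ on the ball of radius $2$ about $K$, and hence
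\begin{equation}\label{eq:rho}
\rho(H)=1\quad\Longrightarrow\quad d_{\Gamma\X}(H,K)\geq m+1.\tag{$\dagger$}
\end{equation}
Since $\rho=1$ on $H^0_2$ and on all of its neighbors, $d_{\Gamma\X}(H^0_2,K)\geq m+2$. Thus $\diam\Gamma\X=a$.

\medskip
\textbf{Case 3: $4\leq a<b=c=\infty$.} Start with the data of Case~2 for the triple $(a-1,a-1,\infty)$, so that $m=a-3$. For each $k\geq1$, subdivide the edge of $L$ from $1-k$ to $-k$ by $k$ new vertices $t$, each with $J_t=\{(0,k)\}$. The resulting complex $\X$ is locally finite, and it is essential and one-ended as before. A new family crosses only the two adjacent families. So $\Delta\X$ is unbounded, and therefore so is $\simp\X$.

The upper bounds in $\Gamma\X$ from Case~2 still hold between old hyperplanes. A new hyperplane crosses some $H^s_1$ in a clique $Q((0,k))$, and this clique contains $E_1$. So each new hyperplane is within distance $2$ of $E_1$. It follows that $\diam\Gamma\X\leq\max(m+3,4)=a$.

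If $a=4$, equality follows from Lemma~\ref{lem:three}. Otherwise $m\geq2$, and~\eqref{eq:rho} holds with the same proof. Choose a new vertex $t$ whose two neighbors are new, with $J_t=\{(0,k)\}$. By Lemma~\ref{lem:attach}(2), every hyperplane within distance $2$ of $H^t_2$ has $(0,k)$ in its shadow, and so has $\rho=1$. Hence $d_{\Gamma\X}(H^t_2,K)\geq m+3=a$.

\medskip
\textbf{Case 4: $a=b=c=\infty$.} Let $\B=[0,\infty)$ and let $L$ be the ray on the integers $t\geq0$. Set $J_0=\{0\}$ and $J_t=[t-1,t]$ for $t\geq1$. As in Case~2, $\X(\B,L,J)$ is essential and one-ended and has finite degree. Shadows have length at most $1$, so Lemma~\ref{lem:attach}(2) shows that the contact graph is unbounded. \qed

\section{Divergence of rays}\label{sec:divergence}
Let $\X$ be strongly locally finite, and let $\gamma,\gamma'$ be combinatorial geodesic rays starting at a common $0$-cube, which we take as $o$. The hyperplanes crossing $\gamma$ form an infinite configuration $\W(\gamma)$, which is a UBS. A combinatorial path is \emph{$r$-avoiding} if all of its $0$-cubes are at distance at least $r$ from $o$. As in~\cite{Hag13}, $\dive(r)$ is the least length of an $r$-avoiding path from $\gamma(r)$ to $\gamma'(r)$.

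\begin{thm}\label{thm:divergence}
Let $n=d_\partial(\W(\gamma),\W(\gamma'))$.
\begin{enumerate}
\item For each integer $m$ with $1\leq m\leq n$, there exists $f$ such that $\dive(r)\geq2m(r-f)$ for all $r$.
\item If $n<\infty$, then $\dive(r)\leq2(n+2)r$ for all $r$.
\item If $1\leq n<\infty$ and $\W(\gamma),\W(\gamma')$ are minimal, then $\dive(r)=2nr+O(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{The lower bound:} By Theorem~\ref{thm:distance}, there is a finite $\F$ such that $d_{\Theta\X-\F}(\W(\gamma),\W(\gamma'))\geq m$. Let $f=|\F|$; we may assume that $r>f$. Define the \emph{level} of $H\notin\F$ to be the smaller of $m$ and the distance from $\W(\gamma)-\F$ to $H$ in $\Theta\X-\F$. For a $0$-cube $x$, let $\nu_t(x)$ be the number of elements of $\W(x)-\F$ of level $t$.

Let $P$ be an $r$-avoiding path from $\gamma(r)$ to $\gamma'(r)$. For each $0$-cube $x$ of $P$, the set $\W(x)-\F$ is a clique of $\Theta\X$ with at least $r-f$ elements. All of these have level $0$ at the start of $P$, and all have level $m$ at the end. So $\nu_0$ and $\nu_m$ each have total variation at least $r-f$ along $P$.

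Let $0<t<m$. Let $x'$ be the first $0$-cube of $P$ for which $\W(x')-\F$ has an element of level greater than $t$, and let $x$ be its predecessor. Then $\W(x)\subset\W(x')$, so every element of $\W(x)-\F$ has level exactly $t$. Thus $\nu_t(x)\geq r-f$, while $\nu_t$ vanishes at both ends of $P$. So $\nu_t$ has total variation at least $2(r-f)$. Each $1$-cube of $P$ changes at most one $\nu_t$, and changes it by $1$. Summing over $t$ gives $|P|\geq2m(r-f)$.

\textbf{The upper bound:} Suppose that $x,y$ are at distance $r$ from $o$ and have compatible configurations. Then they are joined by an $r$-avoiding path of length $d(x,y)\leq2r$ (compare~\cite[Lemma~6.4]{Hag13}). Indeed, enlarge $\W(x)$ to $\W(x)\cup\W(y)$ one hyperplane at a time, and then shrink it to $\W(y)$.

Let $u_0,\ldots,u_n$ be an edge-path in $\simp\X$ with $u_0\preceq\W(\gamma)$ and $u_n\preceq\W(\gamma')$. Choose $0$-cubes $x_t$ with $\W(x_t)\subset\dn u_t$ and $|\W(x_t)|=r$. By Lemma~\ref{lem:ubs}(4) and (5), consecutive terms of
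\[\gamma(r),\ x_0,\ \ldots,\ x_n,\ \gamma'(r)\]
have compatible configurations. This proves (2).

\textbf{Minimal rays:} If $\W(\gamma)$ is minimal, then $k=|\W(\gamma)-\dn u_0|$ is finite. We may choose $x_0$ so that $\W(x_0)$ contains the configuration $\W(\gamma(r))\cap\dn u_0$, and then $d(\gamma(r),x_0)\leq2k$. The same applies to $x_n$. The path above now has length at most $2nr+O(1)$, and (1) gives the reverse inequality.
\end{proof}

Following~\cite{Hag13}, $\X$ has \emph{weakly uniformly linear divergence} if there exists $A$ such that $\dive(r)\leq Ar+O(1)$ for all pairs of rays with a common initial $0$-cube. The additive constant may depend on the rays. It turns out that this constant is never needed.

\begin{cor}
For strongly locally finite $\X$, the following are equivalent:
\begin{enumerate}
\item $\simp\X$ is bounded;
\item there exists $A$ such that $\dive(r)\leq Ar$ for all $r$ and all pairs of rays with a common initial $0$-cube;
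\item $\X$ has weakly uniformly linear divergence.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:divergence}(2) gives $(1)\Rightarrow(2)$, with $A=2\diam\simp\X+4$, and $(2)\Rightarrow(3)$ is trivial. Assume (3), with constant $A$, and let $u,v$ be $0$-simplices. Listing the hyperplanes $H\in\dn u$ in order of increasing $|\dn H|$ defines a ray $\gamma$ from $o$ with $\W(\gamma)=\dn u$. Define $\gamma'$ from $v$ in the same way. By Theorem~\ref{thm:divergence}(1), $d_\partial(\dn u,\dn v)\leq A/2$. Every $0$-simplex $w\preceq\dn u$ is equal or adjacent to $u$, and similarly for $v$. Hence $d_\partial(u,v)\leq A/2+2$.
\end{proof}

\end{document}
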